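\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Q}{\bar{\bs{Q}}}
\newcommand{\R}{\bs{R}}
\newcommand{\G}{\bs{G}}
\newcommand{\I}{\bs{I}}
\newcommand{\x}{\bs{x}}
\newcommand{\rr}{\bs{r}}
\newcommand{\wt}{\bs{w}^{\intercal}}

\title{Optimum Transmission in the Gaussian Multiple Access Channel
via One Cholesky Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the optimality condition of Calabuig,
Gohary and Yanikomeroglu for the multiple-antenna Gaussian multiple
access channel (GMAC). The condition describes the covariance matrices,
decoding orders and time-sharing parameters that minimize a
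differentiable function of the rates under arbitrary power constraints.
It is necessary in general, and sufficient when the function is convex.
The usual analysis of decoding orders starts from the submodularity of
the log-determinant and continues with repeated exchanges of users or
with polymatroid theory. We need none of these. One Cholesky factor gives
the rates of an order, shows that they cannot beat the order sorted by
weight, and identifies every case of equality. The theorem then follows
from a chain of two inequalities. Negative and tied weights, singular
covariance matrices and nonconvex constraints require no separate cases.
\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} Gaussian multiple access channel (GMAC) is the basic
model of an uplink, in which one receiver hears the sum of several
independent transmissions and noise~\cite{Cover}. With multiple antennas
and successive interference cancellation (SIC), an operating point is
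fixed by three choices: the input covariance matrices, the order in which
the users are decoded, and the fraction of time given to each combination
of the two.

When the objective is a weighted sum of rates, it is optimum to decode
the users from the smallest weight to the largest. In~\cite{TseHanly},
this rule is obtained from the polymatroid structure of the rate region
and the greedy theorem of Edmonds~\cite{Edmonds}. In~\cite{LiuHou}, the
corresponding log-determinant objective for multiple antennas is derived
from the constraints on the sum rates of subsets of users. The same rule
underlies the recent designs in~\cite{Umer} and~\cite{Cioffi26}. In these
works the weights are nonnegative, and one optimum order is all that is
needed.

General objectives were studied by Calabuig, Gohary and
Yanikomeroglu~\cite{CGY}. Their main result, \cite[Theorem~1]{CGY},
constrains every order and every covariance matrix that an optimum scheme
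uses, so it requires a description of \emph{all} optimum orders, for
weights of either sign. In~\cite{CGY}, this description is obtained by
exchanging adjacent users repeatedly, controlling each exchange with an
inequality between ratios of determinants. The time-sharing parameters
are then eliminated through a linear program and a nested maximization,
and the converse is argued separately. We know of no other published
proof. The shortest alternative that we can assemble from known tools
takes the polymatroid route. It establishes submodularity of the
log-determinant, deduces that every SIC rate vector obeys all the subset
constraints, and sums by parts. It then needs a further argument to pass
from tight constraints~\cite{Fujishige} to equality of rate vectors.

In this paper, we keep only the summation by parts from that route. The
other three steps are replaced by the identity
\begin{equation*}
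\G_{TT}=\R_{TT}^\dagger\R_{TT}+\R_{T^cT}^\dagger\R_{T^cT},
\end{equation*}
where $\G=\R^\dagger\R$ is a Cholesky factorization adapted to the given
order and $T$ is any set of users. The first term on the right carries
the rates of the users in $T$. The second term is the slack in their
subset constraint. If the order is optimum, enough blocks of $\R$ vanish
that the \emph{same} matrix is also triangular for a sorted order, and
so the two orders have the same rates. No exchange of users or induction
on their number takes place, and no result of~\cite{CGY} is assumed.

Several ingredients are classical. That SIC rates can be read from a
triangular factorization is the basis of decision-feedback
receivers~\cite{VaranasiGuess,CioffiForney}. Bounding a determinant by
discarding off-diagonal entries of a triangular factor is a standard
proof of Hadamard's inequality~\cite{HJ}. The summation by parts comes
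from the proof of the greedy theorem~\cite{Edmonds}. Linearizing the
objective~\cite{Bertsekas} and invoking Carath\'eodory's theorem are
steps that we share with~\cite{CGY}. Our contribution is the use of one
factor for all subsets and for both orders, which settles the inequality
and its equality case together.

Section~\ref{sec:model} states the problem. Section~\ref{sec:linear}
treats linear objectives, and Section~\ref{sec:nonlinear} presents the
theorem, an example and a corollary. Appendix~\ref{app:background} lists
the four textbook facts that we use, and Appendices~\ref{app:order}
and~\ref{app:main} contain the complete proof. The algorithm
of~\cite{CGY} and its convergence are a separate matter and are not
revisited.

\paragraph*{Notation}
We write $|\bs{A}|$ for the determinant and $\bs{A}^\dagger$ for the
conjugate transpose. If $\bs{A}$ has one block row and one block column
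per user, $\bs{A}_{jk}$ is its $(j,k)$ block, and $\bs{A}_{ST}$ consists
of the block rows in $S$ and the block columns in $T$. The complement of
$T$ in $\{1,\dots,K\}$ is $T^c$. A matrix with no rows counts as zero.

\section{System model and problem statement}
\label{sec:model}
We use the model of~\cite{CGY}. User $k\in\{1,\dots,K\}$ has a channel
matrix $\bs{H}_k\in\mathbb{C}^{N_{\rm R}\times N_k}$ and an input
covariance matrix $\bs{Q}_k\succeq0$, and the noise has identity
covariance. The block diagonal matrix
$\Q=\bs{Q}_1\oplus\cdots\oplus\bs{Q}_K$ is called the composite covariance
matrix. The power constraints confine it to a nonempty set $\mathcal{P}$,
about which we assume nothing else. For a set $T$ of users, let
\begin{equation}\label{eq:F}
F(T)=\log\Bigl|\I+\sum_{k\in T}\bs{H}_k\bs{Q}_k\bs{H}_k^\dagger\Bigr|,
\end{equation}
where the dependence on $\Q$ is left implicit.

An order is a permutation $\pi$ of the users, with $\pi(1)$ decoded
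first. Its \emph{tails} are the sets $\{\pi(j),\dots,\pi(K)\}$. The SIC
rate vector $\rr^\pi(\Q)\in\mathbb{R}^K$ has entries
\begin{multline}\label{eq:rates}
r^\pi_{\pi(j)}(\Q)=F(\{\pi(j),\dots,\pi(K)\})\\
-F(\{\pi(j+1),\dots,\pi(K)\}).
\end{multline}
Equivalently, it is the unique vector whose entries sum to $F(T)$ on
every tail $T$ of $\pi$.

A \emph{feasible pair} $(\bs{\alpha},\mathcal{Q})$ consists of a
collection $\mathcal{Q}=\{\Q^{(m)}\}_{m=1}^{K+1}$ of members of
$\mathcal{P}$ and time fractions $\alpha_{m\pi}\geq0$ with
$\sum_{m,\pi}\alpha_{m\pi}=1$. Any number of the fractions may be
positive. The pair achieves
\begin{equation}\label{eq:rho}
\bs{\rho}(\bs{\alpha},\mathcal{Q})
=\sum_{m=1}^{K+1}\sum_{\pi}\alpha_{m\pi}\,\rr^\pi(\Q^{(m)}).
\end{equation}
Let $\mathcal{C}$ be the set of these vectors, and let $f$ be a real
function on an open set containing $\mathcal{C}$. The problem is
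\begin{equation}\label{eq:problem}
\min_{(\bs{\alpha},\mathcal{Q})\ \text{feasible}}\
f\bigl(\bs{\rho}(\bs{\alpha},\mathcal{Q})\bigr).
\end{equation}

The set $\mathcal{C}$ is the convex hull of the vectors $\rr^\pi(\Q)$ with
$\Q\in\mathcal{P}$. It lies in the hull by~\eqref{eq:rho}. Conversely, by
Carath\'eodory's theorem, a point of the hull is a convex combination
$\sum_{m=1}^{K+1}a_m\rr^{\pi_m}(\Q^{(m)})$, and it is achieved by taking
$\alpha_{m\pi_m}=a_m$ and all other fractions zero.

\section{Linear rate objectives}
\label{sec:linear}
Fix $\bs{w}\in\mathbb{R}^K$, and number the users so that
$w_1\leq\cdots\leq w_K$. Put $w_0=0$, $T_k=\{k,\dots,K\}$, and
\begin{equation}\label{eq:Phi}
\Phi(\Q)=\sum_{k=1}^K(w_k-w_{k-1})F(T_k).
\end{equation}
Call an order $\sigma$ \emph{increasing} if
$w_{\sigma(1)}\leq\cdots\leq w_{\sigma(K)}$.

\begin{proposition}\label{prop:order}
For every composite covariance matrix $\Q$ and every order $\pi$,
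\begin{equation}\label{eq:bound}
\wt\rr^\pi(\Q)\leq\Phi(\Q).
\end{equation}
Equality holds if and only if $\rr^\pi(\Q)=\rr^\sigma(\Q)$ for some
increasing order $\sigma$. In particular, it holds when $\pi$ is
increasing.
\end{proposition}
\begin{proof}
The diagonal blocks of a Cholesky factor give the left side, and certain
off-diagonal blocks account for the difference between the two sides.
The details are in Appendix~\ref{app:order}.
\end{proof}

Thus $\Phi(\Q)$ is the largest weighted sum rate at $\Q$, and the orders
that attain it are those listed in~\cite[Proposition~1]{CGY}.

\section{Nonlinear rate objectives}
\label{sec:nonlinear}

\subsection{The optimality condition}
We now state the main theorem of~\cite{CGY}. The continuous
differentiability assumed there is needed only as differentiability at
one point.

\begin{theorem}\label{thm:main}
Let $(\bs{\alpha}^*,\mathcal{Q}^*)$ be a feasible pair, and let $f$ be
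differentiable at $\x^*=\bs{\rho}(\bs{\alpha}^*,\mathcal{Q}^*)$. Put
$\bs{w}=-\nabla f(\x^*)$ and $w_0=0$, and number the users so that
$w_1\leq\cdots\leq w_K$. If the pair solves~\eqref{eq:problem}, then the
following hold whenever $\alpha^*_{m\pi}>0$.
\begin{enumerate}
\item The order $\pi$ maximizes $\wt\rr^\pi(\Q^{*(m)})$ among all orders.
Equivalently, $\pi$ is increasing or has the same rate vector at
$\Q^{*(m)}$ as an increasing order.
\item The matrix $\Q^{*(m)}$ solves
\begin{equation}\label{eq:cov}
\max_{\Q\in\mathcal{P}}\sum_{k=1}^K(w_k-w_{k-1})
\log\Bigl|\I+\sum_{j\geq k}\bs{H}_j\bs{Q}_j\bs{H}_j^\dagger\Bigr|.
\end{equation}
\end{enumerate}
Conversely, if $f$ is convex on $\mathcal{C}$ and both conditions hold
whenever $\alpha^*_{m\pi}>0$, then the pair solves~\eqref{eq:problem}.
\end{theorem}
\begin{proof}
Averaging~\eqref{eq:bound} over time shows that the two conditions hold
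exactly when $\x^*$ maximizes $\wt\x$ on $\mathcal{C}$. This is the
first-order condition for $f$. The details are in
Appendix~\ref{app:main}.
\end{proof}

\begin{remark}
The set $\mathcal{P}$ need not be convex, closed or bounded. Attainment
of the maximum in~\eqref{eq:cov} is part of the conclusion. The proof also
allows $f$ to equal $+\infty$ outside a neighborhood of $\x^*$, as happens
with logarithmic utilities.
\end{remark}

\subsection{An example}
In~\cite{CGY}, the first condition refers to a proposition that compares
two orders at the same covariance matrices. We have made this explicit by
evaluating the order at $\Q^{*(m)}$. The following example shows that this
reading is the only one possible in general.

Take two single-antenna users with $\bs{H}_1=\bs{H}_2=1$, and allow only
the power pairs $(q_1,q_2)=(0,3)$ and $(6,1)$. Let $f(\x)=-x_1-2x_2$, so
that $\bs{w}=(1,2)^\intercal$ and
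\begin{equation*}
\Phi=\log(1+q_1+q_2)+\log(1+q_2).
\end{equation*}
Both power pairs give $\Phi=\log16$, so both satisfy the second condition.
Decoding user~2 first yields the weighted sum rate $\log16$ at $(0,3)$,
which is optimum, but only $\log(64/7)$ at $(6,1)$. Hence no first
condition that depends on the order and the weights alone can make the
criterion both necessary and sufficient. The decoupling of the two
conditions mentioned in~\cite[Remark~2]{CGY} is valid once attention is
restricted to increasing orders. By Theorem~\ref{thm:main}, this
restriction loses no optimum rate vector.

\subsection{When one covariance matrix suffices}
The two reductions in~\cite[Proposition~2 and Theorem~2]{CGY} follow
at once.

\begin{corollary}
Let a pair as in Theorem~\ref{thm:main} solve~\eqref{eq:problem}. If $f$
is linear, one order and one composite covariance matrix attain the
optimum. If~\eqref{eq:cov} has a unique solution, one composite covariance
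matrix attains the optimum.
\end{corollary}
\begin{proof}
In the first case, every term of~\eqref{eq:rho} with positive time
fraction has the weighted sum rate $\max_{\mathcal{P}}\Phi$, so any one of
them can be used all the time. In the second case, all such terms have
the same composite covariance matrix by the second condition.
\end{proof}

\section{Conclusion}
We proved the necessary and sufficient optimality condition
of~\cite{CGY} from one Cholesky factorization, a summation by parts and a
directional derivative. The proof also gives a direct test for a decoding
order at fixed covariance matrices. By~\eqref{eq:zeros} below, the order
is optimum precisely when its Cholesky factor has $\R_{jk}=\bs{0}$ for all
users with $w_j<w_k$.

\appendices

\section{Background}
\label{app:background}
The proof uses the following textbook facts~\cite{HJ,Bertsekas}.
\begin{enumerate}
\item[(a)] \emph{Cholesky factorization.} A positive definite matrix
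equals $\R^\dagger\R$ for some upper triangular $\R$ with positive
diagonal.
\item[(b)] $|\I+\bs{B}\bs{B}^\dagger|=|\I+\bs{B}^\dagger\bs{B}|$ for every
rectangular $\bs{B}$.
\item[(c)] If $\bs{A}\succ0$, then
$|\bs{A}+\bs{E}^\dagger\bs{E}|\geq|\bs{A}|$, with equality exactly when
$\bs{E}=\bs{0}$. Indeed, the ratio of the two sides is
$\prod_i(1+s_i^2)$, where the $s_i$ are the singular values of
$\bs{E}\bs{A}^{-1/2}$.
\item[(d)] \emph{Carath\'eodory's theorem.} A point in the convex hull of
a subset of $\mathbb{R}^K$ is a convex combination of at most $K+1$ points
of that subset.
\end{enumerate}

\section{Proof of Proposition~\ref{prop:order}}
\label{app:order}
Let $\bs{B}=[\bs{H}_1\bs{Q}_1^{1/2},\dots,\bs{H}_K\bs{Q}_K^{1/2}]$ and
$\G=\I+\bs{B}^\dagger\bs{B}\succ0$. By~(b), $F(T)=\log|\G_{TT}|$ for every
nonempty $T$. Call a block matrix $\R$ \emph{$\pi$-triangular} if
$\R_{jk}=\bs{0}$ whenever $\pi$ decodes $j$ before $k$. Applying~(a), with
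the users listed from last decoded to first, gives a $\pi$-triangular $\R$
with $\G=\R^\dagger\R$. Put $d_k=2\log|\R_{kk}|$.

\paragraph*{Step 1 (the inequality)}
Splitting the rows of $\R$ between $T$ and $T^c$ gives
\begin{equation*}
\G_{TT}=\R_{TT}^\dagger\R_{TT}+\R_{T^cT}^\dagger\R_{T^cT}.
\end{equation*}
In the listing just used, $\R_{TT}$ is triangular with positive diagonal.
So the first term is positive definite with log-determinant
$\sum_{k\in T}d_k$, and~(c) yields
\begin{equation}\label{eq:subset}
\sum_{k\in T}d_k\leq F(T),\quad
\text{with equality iff }\R_{T^cT}=\bs{0}.
\end{equation}
Consequently, for \emph{any} order $\sigma$,
\begin{equation}\label{eq:read}
\R\text{ is $\sigma$-triangular}\ \Longrightarrow\ \bs{d}=\rr^\sigma(\Q),
\end{equation}
because equality then holds in~\eqref{eq:subset} on every tail of
$\sigma$. In particular, $\bs{d}=\rr^\pi(\Q)$. Summation by parts gives
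\begin{equation}\label{eq:gap}
\Phi(\Q)-\wt\bs{d}
=\sum_{k=1}^K(w_k-w_{k-1})\Bigl(F(T_k)-\sum_{j\in T_k}d_j\Bigr).
\end{equation}
The term $k=1$ is zero, whatever the sign of $w_1$, since $T_1^c$ is
empty. The other terms are nonnegative by~\eqref{eq:subset}. This
proves~\eqref{eq:bound}.

\paragraph*{Step 2 (equality)}
By~\eqref{eq:subset}, the sum in~\eqref{eq:gap} vanishes exactly when
$\R_{T_\ell^cT_\ell}=\bs{0}$ for each $\ell\geq2$ with
$w_{\ell-1}<w_\ell$. Since $w_j<w_k$ if and only if some such $\ell$
satisfies $j<\ell\leq k$, this says that
\begin{equation}\label{eq:zeros}
\R_{jk}=\bs{0}\quad\text{whenever }w_j<w_k.
\end{equation}
If $\pi$ is increasing, \eqref{eq:zeros} follows from
$\pi$-triangularity. So every increasing order attains $\Phi(\Q)$, and so
does every order that shares its rate vector with an increasing one.

Conversely, suppose that $\pi$ attains $\Phi(\Q)$, so
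that~\eqref{eq:zeros} holds. Let $\sigma$ sort the users by increasing
weight, breaking ties as $\pi$ does. If $\sigma$ decodes $j$ before $k$,
then either $w_j<w_k$ or $\pi$ decodes $j$ before $k$. In both cases
$\R_{jk}=\bs{0}$. Thus $\R$ is $\sigma$-triangular, and~\eqref{eq:read}
gives $\rr^\sigma(\Q)=\bs{d}=\rr^\pi(\Q)$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}
The objective in~\eqref{eq:cov} is $\Phi$. Let
$\Phi^*=\sup_{\mathcal{P}}\Phi$. By Proposition~\ref{prop:order}, every
feasible pair satisfies
\begin{equation}\label{eq:chain}
\wt\bs{\rho}(\bs{\alpha},\mathcal{Q})
\leq\sum_{m,\pi}\alpha_{m\pi}\Phi(\Q^{(m)})\leq\Phi^*.
\end{equation}
Both inequalities hold term by term. Hence, for
$(\bs{\alpha}^*,\mathcal{Q}^*)$, the first is an equality exactly when
condition~1 holds for all $\alpha^*_{m\pi}>0$, and the second is an
equality exactly when condition~2 does. Moreover, each value $\Phi(\Q)$
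with $\Q\in\mathcal{P}$ is the weighted sum rate of an increasing order,
so $\sup_{\x\in\mathcal{C}}\wt\x=\Phi^*$. The two conditions together are
therefore equivalent to
\begin{equation}\label{eq:first}
\wt(\x^*-\x)\geq0\quad\text{for all }\x\in\mathcal{C}.
\end{equation}

Now fix $\x\in\mathcal{C}$. Since $\mathcal{C}$ is convex,
$\x^*+t(\x-\x^*)\in\mathcal{C}$ for $0<t\leq1$. As $t\downarrow0$,
\begin{equation*}
D(t):=\frac{f(\x^*+t(\x-\x^*))-f(\x^*)}{t}\longrightarrow\wt(\x^*-\x).
\end{equation*}

\paragraph*{Direct part}
If the pair is optimum, then $D(t)\geq0$, and the limit
gives~\eqref{eq:first}.

\paragraph*{Converse}
If $f$ is convex on $\mathcal{C}$, then $f(\x)-f(\x^*)\geq D(t)$. The
limit and~\eqref{eq:first} give $f(\x)\geq f(\x^*)$.\hfill$\blacksquare$

\end{document}
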